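\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\st}{\operatorname{st}}
\newcommand{\Bicat}{\mathbf{Bicat}}
\newcommand{\TwoCat}{\mathbf{2Cat}}
\newcommand{\GrayCat}{\mathbf{GrayCat}}
\newcommand{\Icon}{\mathbf{Icon}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\two}{\mathbf{2}}

\begin{document}

\title{Lax monoidal strictification in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a strictification functor from bicategories and pseudofunctors to 2-categories which is lax symmetric monoidal, in the ordinary 1-categorical sense, from the cartesian product to the Gray tensor product. No such functor can be strong monoidal or preserve sets of objects. We prove the corresponding existence theorem one dimension higher, with a symmetric multicategory of Gray-categories as target, and deduce that every weak 4-category is equivalent to a category enriched in this multicategory.
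\end{abstract}

\maketitle

\section*{Introduction}

A strictification procedure for $n$-categories says something about $(n+1)$-categories only if it is compatible with products. The best compatibility one can ask for in practice is a lax monoidal structure, since the procedure can then be applied to the homs of an enriched category without any further argument.

For bicategories, the standard procedure is the functor $\st:\Bicat\to\TwoCat$ used by Gordon, Power and Street \cite{gps}. It comes with comparison maps
\[
\chi:\st X\otimes\st Y\to\st(X\times Y),
\]
where $\otimes$ is the Gray tensor product, and these were at first claimed to make it lax monoidal. Gurski \cite{gur} pointed out that they are not natural. His main theorem \cite[Theorem 5.7]{gur} is that they are natural and coherent up to invertible icons, so that $\st$ is a symmetric monoidal functor between monoidal bicategories. Campbell \cite{cam} later obtained a strict statement by giving up the cartesian product: $\st$ is a symmetric multifunctor on Verity's multicategory of bicategories, which the cartesian product does not represent.

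We show that one can keep the cartesian product and all pseudofunctors, and still remove the icons. Theorem \ref{main2} gives a functor $S$, connected to $\st$ by natural biequivalences, which is a lax symmetric monoidal functor of ordinary categories $(\Bicat,\times)\to(\TwoCat,\otimes)$. Its constraints are equivalences, and they agree with Gurski's up to an invertible icon. The objects of $SX$ are the pseudofunctors $1\to X$, and some such enlargement is unavoidable: by Theorem \ref{objects}, no strictification functor which preserves sets of objects has a lax monoidal structure. In particular $\st$ has none, whatever comparison maps are used. Theorem \ref{nostrong} shows that ``lax'' cannot be improved to ``strong''.

The introduction of \cite{gur} proposes studying the same question for tricategories, as an approach to a tensor product of Gray-categories. Crans \cite{crans} had constructed one such tensor product, and Bourke and Gurski \cite{bg1} have since shown that none makes Gray-categories into a monoidal model category. Bourke and Lobbia \cite{bl1,bl2} use skew monoidal structures and multicategories instead, and define several kinds of semistrict 4-category by enrichment; see also Miranda \cite{mir}. The paper \cite{bl2} takes a first step towards coherence theorems for 4-categories, by studying the replacement of weak maps by strict ones.

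We equip Gray-categories with an explicit symmetric multicategory structure. Theorem \ref{main3} then says that, under mild hypotheses, \emph{any} functor into Gray-categories which preserves finite products up to triequivalence is equivalent to one which is lax symmetric monoidal on the nose. This applies to the strictification of weak functors in dimension three (Corollary \ref{weakmaps}). It also gives a four-dimensional analogue of the coherence theorem of \cite{gps}: every weak 4-category, in the sense of Gepner and Haugseng \cite{gh}, is equivalent to a category enriched in this multicategory (Theorem \ref{coherence}). These enriched categories have strict associativity and units, and weak interchange. Semistrictification of the complementary kind, with weak units, is treated in \cite{ch}.

The three-dimensional results have limits. The target is a multicategory, and not a monoidal category. Its enriched categories resemble the moderate 4-categories of \cite{bl2}, but we do not prove a comparison with these or with algebraic tetracategories. Finally, Theorem \ref{coherence} is a statement about objects, and we do not prove an equivalence of homotopy theories.

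Several ingredients are borrowed. The description of $\otimes$ by factorising the map from the funny tensor product to the cartesian product is folklore and is developed in \cite{bg2}; funny tensor products in higher dimensions are due to Weber \cite{web}. Pulling back 3-cells along a map of sesquicategories is a technique of Lack \cite{la2}. Discarding degenerate 1-cells is the familiar device behind normalised chains and the strictification of normal pseudofunctors.

The first section recalls what we need about the Gray tensor product. The second constructs $S$ and its monoidal structure, and the third contains the obstructions. The fourth section defines the multicategory of Gray-categories, the fifth proves the three-dimensional theorem, and the last applies it to 4-categories.

\section{The Gray tensor product}

This section fixes notation and records the one description of the Gray tensor product that we use.

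\begin{notation}
$\Bicat$ is the category of small bicategories and pseudofunctors, and $\TwoCat$ is the category of small 2-categories and 2-functors. Adding icons \cite{la3} to $\Bicat$ gives the 2-category $\Icon$, and $\cong$ between pseudofunctors denotes an invertible icon.

In a category with finite products, a \emph{point} of $X$ is a map $1\to X$, and a map is \emph{constant} if it factors through $1$. Product projections are written $p_i$. For a functor $F$ between such categories we write
\[
s:F\Big(\prod X_i\Big)\to\prod FX_i
\]
for the map with components $Fp_i$.
\end{notation}

The unit of $\otimes$ is the terminal 2-category, so there is a canonical 2-functor $\pi=(\pi_1,\pi_2):A\otimes B\to A\times B$.

\begin{proposition}[see \cite{bg2}]\label{gray}
The underlying category of $A\otimes B$ is the funny tensor product of the underlying categories of $A$ and $B$. That is, a functor out of it is a function on pairs of objects together with an extension to a functor in each variable separately. The 2-functor $\pi$ is bijective on objects, full on 1-cells and locally fully faithful.
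\end{proposition}

\begin{lemma}\label{lift2}
Let $p:E\to B$ be a locally fully faithful 2-functor.
\begin{enumerate}
\item Let $h:A\to B$ be a 2-functor. Every lift of $h$ through $p$ on underlying categories extends uniquely to a 2-functor $g:A\to E$ with $pg=h$.
\item If 2-functors $g,g':A\to E$ agree on objects and $pg=pg'$, then $g\cong g'$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), $g\alpha$ is the unique 2-cell over $h\alpha$ with the required source and target. In (2), the component at $f$ is the unique 2-cell $gf\Rightarrow g'f$ over the identity. All axioms are equations between parallel 2-cells which hold after applying $p$.
\end{proof}

\section{Strictification}

We now construct the functor $S$. Recall from \cite[Section 4]{gur} that $\st X$ has the objects of $X$, that its 1-cells are strings of composable 1-cells of $X$, and that its 2-cells are the 2-cells of $X$ between the composites of these strings. A pseudofunctor $F$ acts on strings letter by letter, and this makes $\st$ a functor $\Bicat\to\TwoCat$. Evaluation $e:\st X\to X$ is an equivalence in $\Icon$, and $e\circ\st F\cong F\circ e$.

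\begin{definition}
A \emph{strictification functor} is a functor $R:\Bicat\to\TwoCat$ with biequivalences $\varepsilon_X:RX\to X$ such that $\varepsilon_Y\circ RF$ and $F\circ\varepsilon_X$ are pseudonaturally equivalent for every $F:X\to Y$.
\end{definition}

A point $x$ of a bicategory $X$ amounts to an object $|x|$, a 1-cell $u_x:|x|\to|x|$, and an invertible 2-cell from the identity to $u_x$. Let $X^\natural$ be the bicategory whose objects are the points of $X$, with
\[
X^\natural(x,y)=X(|x|,|y|)
\]
and with the composition, identities and constraints of $X$. A pseudofunctor $F$ induces $F^\natural$, which sends $x$ to $F\circ x$ and otherwise acts as $F$ does. This is functorial, we have $1^\natural=1$, and $|-|:X^\natural\to X$ is a natural biequivalence.

Call a 1-cell of $X^\natural$ \emph{trivial} if it is $u_x:x\to x$ for some point $x$. Although $F$ need not preserve identities, $F^\natural$ does preserve trivial 1-cells, because $Fu_x=u_{Fx}$.

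In $\st 1$ there is a unique 2-cell from the string of length one to the empty string, and it is invertible. Its image under $\st(x^\natural)$ is an invertible 2-cell $\theta_x:(u_x)\Rightarrow\varnothing_x$ of $\st X^\natural$, and by functoriality
\begin{equation}\label{theta}
\st(F^\natural)(\theta_x)=\theta_{Fx}.
\end{equation}
For a string $w$, let $rw$ be the result of deleting its trivial letters. Let $\theta_w:w\Rightarrow rw$ be the horizontal composite of the cells $\theta_x$ at the trivial letters and identities at the others.

\begin{definition}
Let $i:SX\hookrightarrow\st X^\natural$ be the locally full sub-2-category containing all objects and the strings with no trivial letter. Define $r:\st X^\natural\to SX$ on a 2-cell $\alpha:w\Rightarrow w'$ by $r\alpha=\theta_{w'}\,\alpha\,\theta_w^{-1}$. Put
\[
SF=r\circ\st(F^\natural)\circ i,\qquad k=\st(|-|)\circ i:SX\to\st X,\qquad \varepsilon=e\circ k.
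\]
\end{definition}

\begin{proposition}\label{Sprops}
$(S,\varepsilon)$ is a strictification functor with $S1=1$, and the 2-functors $SX\leftarrow\st X^\natural\to\st X$ are natural biequivalences. The maps $s:S(\prod X_i)\to\prod SX_i$ are bijective on objects, are biequivalences, and satisfy $(\prod\varepsilon)\circ s\cong\varepsilon$.
\end{proposition}
\begin{proof}
The cell $\theta_{w'w}$ is the horizontal composite of $\theta_{w'}$ and $\theta_w$. Hence $r$ is a 2-functor, $ri=1$, and $\theta$ is an invertible icon $1\cong ir$.

Write $F$ also for $\st(F^\natural)$. Then
\[
\theta_{Fw}=\theta_{F(rw)}\circ F(\theta_w).
\]
Indeed, it suffices to check this for a single letter, where it is \eqref{theta} if the letter is trivial and a tautology otherwise. It follows that $r\circ\st(F^\natural)=SF\circ r$. As $r$ is a split epimorphism, $S$ is a functor and $r$ is natural. The only 1-cell of $1$ is trivial, so $S1=1$.

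From $ir\cong1$ we get $k\circ SF\cong\st F\circ k$, and so $\varepsilon\circ SF\cong F\circ\varepsilon$. Applied to the projections, this gives $(\prod\varepsilon)s\cong\varepsilon$, so $s$ is a biequivalence. It is bijective on objects because a point of a product is a family of points.
\end{proof}

\begin{thm}\label{main2}
The functor $S:(\Bicat,\times)\to(\TwoCat,\otimes)$ has a unique lax monoidal structure, and this structure is symmetric. Each constraint
\[
\mu:SX\otimes SY\to S(X\times Y)
\]
is an equivalence in the 2-category of 2-categories, 2-functors and icons, and $k\mu\cong\chi(k\otimes k)$.
\end{thm}
\begin{proof}
The unit constraint must be the identity of $1=S1$. On underlying categories we use Proposition \ref{gray} to define
\begin{equation}\label{axes}
\mu(-\otimes y)=S(1_X\times y),\qquad \mu(x\otimes-)=S(x\times1_Y)
\end{equation}
for points $x$ and $y$. Both formulas send the object $x\otimes y$ to $(x,y)$. Since $S1=1$, the functor $S$ takes constant maps to constant maps, and therefore $s\mu=\pi$ on underlying categories. By Lemma \ref{lift2}, $\mu$ extends uniquely to a 2-functor with $s\mu=\pi$.

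Naturality, associativity, unitality and symmetry each assert that two 2-functors into some $S(\prod X_i)$ are equal. In each case they agree after composing with $s$, because $s\mu=\pi$. By Lemma \ref{lift2} it remains to compare them on generating 1-cells. For naturality, this is $S$ applied to the equation
\[
(F\times G)(1\times y)=(1\times Gy)F
\]
and to its mirror image. For the other axioms, fix points in all variables but one. Both sides then restrict to $S$ of the inclusion of the remaining factor at those points.

Conversely, in any lax monoidal structure the unit axioms and naturality with respect to points force \eqref{axes}. The unit axioms and naturality with respect to $X\to1$ and $Y\to1$ force $s\mu=\pi$. This proves uniqueness.

The underlying category of $S(X\times Y)$ is free on the nontrivial letters. By Proposition \ref{gray} and Lemma \ref{lift2}(1), there is thus a 2-functor $\nu:S(X\times Y)\to SX\otimes SY$ with $\pi\nu=s$. Now $\pi\nu\mu=\pi$ and $s\mu\nu=s$, and both $\pi$ and $s$ are bijective on objects. Lemma \ref{lift2}(2) gives $\nu\mu\cong1$ and $\mu\nu\cong1$.

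Finally, $e\chi\cong(e\times e)\pi$ by \cite[Lemma 1.7 and Proposition 5.1]{gur}. Hence
\[
e\chi(k\otimes k)\cong(\varepsilon\times\varepsilon)\pi=(\varepsilon\times\varepsilon)s\mu\cong ek\mu,
\]
and we may cancel the equivalence $e$.
\end{proof}

\section{Obstructions}

Theorem \ref{main2} enlarges the set of objects, and its constraints are equivalences but not isomorphisms. This section shows that neither feature can be removed by choosing a different strictification functor.

For a group $H$, let $\two[H]$ be the 2-category with objects $0,1$ and a single nonidentity 1-cell $0\to1$, whose endomorphisms form the group $H$; there are no other nonidentity 2-cells. For the trivial group we write $\two$.

\begin{lemma}\label{noquotient}
For every strictification functor $R$ there are pseudofunctors $F\cong G$ with $RF\neq RG$.
\end{lemma}
\begin{proof}
Let $F:\two[C_3]\to\two[\mathfrak S_3]$ be induced by the inclusion of the cyclic group in the symmetric group, and let $j$ be the automorphism of $\two[C_3]$ given by inversion. A transposition gives an icon $F\cong Fj$. Suppose that $RF=RF\circ Rj$.

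Choose a 1-cell of $R\two$ lying over $0\to1$, and let $v$ be its image under $R$ of the inclusion $\two\to\two[C_3]$. This inclusion is fixed by $j$, so $Rj(v)=v$. Since $F$ is locally faithful, so is $RF$. Therefore $Rj$ acts trivially on $\operatorname{Aut}(v)$.

On the other hand, $\varepsilon$ identifies $\operatorname{Aut}(v)$ with $C_3$. The equivalence between $\varepsilon\circ Rj$ and $j\circ\varepsilon$ has identity components at objects, as $\two[C_3]$ has no other equivalences. So the action of $Rj$ on $\operatorname{Aut}(v)$ is inversion followed by an inner automorphism of $C_3$. This action is nontrivial, a contradiction.
\end{proof}

\begin{thm}\label{objects}
Let $R$ be a strictification functor with a lax monoidal structure $(\Bicat,\times)\to(\TwoCat,\otimes)$, and let $*\in R1$ be its unit. If $x,x'$ are points of $X$ with $u_x\ne u_{x'}$, then $Rx(*)\neq Rx'(*)$.

Thus $RX$ has at least as many objects as $X$ has 1-cells isomorphic to an identity. In particular, no strictification functor which preserves sets of objects, such as $\st$, admits a lax monoidal structure.
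\end{thm}
\begin{proof}
Suppose that $Rx(*)=Rx'(*)$. Naturality and the unit axiom show that $R(x\times1_Y)$ is the restriction of $RX\otimes RY\to R(X\times Y)$ to the object $Rx(*)$ in the first variable. Hence $R(x\times1_Y)=R(x'\times1_Y)$ for every $Y$.

Let $\alpha:F\cong G$ be an invertible icon between pseudofunctors $Y\to Z$. For a 1-cell $(f,g)$ of $X\times Y$, let $\beta_{(f,g)}$ be $\alpha_g$ if $f=u_{x'}$, and the identity of $Fg$ otherwise. By transport of structure, there is a unique pseudofunctor $H:X\times Y\to Z$ for which $\beta$ is an icon $Fp_2\cong H$. The target of an invertible icon is determined by its source and its components, so
\[
H(x\times1_Y)=F,\qquad H(x'\times1_Y)=G.
\]
Hence $RF=RG$, contradicting Lemma \ref{noquotient}.

Every 1-cell isomorphic to an identity is $u_x$ for some $x$, which gives the bound. For the last claim take $X=\st1$, which has one object and infinitely many such 1-cells.
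\end{proof}

The functor $S$ attains this bound whenever the identity 1-cells of $X$ have no nontrivial automorphisms.

\begin{thm}\label{nostrong}
No strictification functor $(\Bicat,\times)\to(\TwoCat,\otimes)$ is strong monoidal, and none is symmetric oplax monoidal.
\end{thm}
\begin{proof}
Let $R$ be oplax monoidal, put $A=R\two$, and let $\nu:R(\two\times\two)\to A\otimes A$ be the constraint. Naturality and the unit axioms give $\pi\nu=s$. Write $d$ for the diagonal of $\two$, $\tau$ for the symmetry of $\two\times\two$, and $\gamma$ for the symmetry of $\otimes$. Since $\two$ is locally discrete, $\varepsilon:A\to\two$ is a 2-functor.

Choose a 1-cell $v$ of $A$ over $0\to1$ and put $z=\nu(Rd(v))$. Then $\pi z=(v,v)$, so $w=(\varepsilon\otimes\varepsilon)z$ is a 1-cell $0\otimes0\to1\otimes1$ of $\two\otimes\two$. There are exactly two such 1-cells, and $\gamma$ exchanges them.

Put $\tau'=\gamma$ if $R$ is symmetric, and $\tau'=\nu\circ R\tau\circ\nu^{-1}$ if $R$ is strong. In both cases $\pi_1\tau'=\pi_2$ and $\pi_2\tau'=\pi_1$, and $\tau'z=z$ because $\tau d=d$. The 2-functors $(\varepsilon\otimes\varepsilon)\tau'$ and $\gamma(\varepsilon\otimes\varepsilon)$ therefore agree on objects. They agree on generating 1-cells too, since $\two\otimes\two$ has at most one 1-cell between objects which share a coordinate. So they agree on $z$, giving $w=\gamma w$, a contradiction.
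\end{proof}

\begin{remark}
Symmetry cannot be dropped from the second claim, since $\st$ is oplax monoidal \cite[Corollary 5.5]{gur}. Thus we know for each of the six kinds of monoidal functor (lax, oplax or strong; symmetric or not) whether a strictification functor of that kind exists.
\end{remark}

\section{Tensor products of Gray-categories}

We now move up a dimension. This section recalls the homotopy theory of Gray-categories and then imitates Proposition \ref{gray} to define tensor products of all finite arities.

Let $\GrayCat$ be the category of small Gray-categories and Gray-functors. By \cite{la2} it has a combinatorial model structure in which every object is fibrant and the weak equivalences are the triequivalences. The trivial fibrations are the maps which are surjective on objects, full on 1-cells and 2-cells, and \emph{fully faithful on 3-cells}, that is, bijective on the 3-cells between each parallel pair of 2-cells. Every triequivalence is fully faithful on 3-cells.

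Forgetting the 3-cells of $A$ leaves a sesquicategory $UA$: a structure with vertical composition and whiskering, as in a 2-category, but with no interchange law. The next lemma is essentially contained in \cite[Section 9]{la2}.

\begin{lemma}\label{lift3}
\leavevmode
\begin{enumerate}
\item For every sesquifunctor $q:P\to UB$ there is a Gray-functor $q^*B\to B$ which is fully faithful on 3-cells and has underlying sesquifunctor $q$.
\item Let $p:E\to B$ be fully faithful on 3-cells, and let $h:A\to B$ be a Gray-functor. Every lift of $Uh$ through $Up$ extends uniquely to a lift of $h$ through $p$.
\item A Gray-functor $A\to B$ is a cofibration if $UB$ is obtained from $UA$ by freely adjoining objects, 1-cells and 2-cells.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take the 3-cells $\alpha\Rrightarrow\beta$ to be the 3-cells $q\alpha\Rrightarrow q\beta$ of $B$, with the compositions, whiskerings and interchangers of $B$. The axioms not already holding in $P$ are equations between 3-cells, and they hold in $B$. Part (2) is proved like Lemma \ref{lift2}. For (3), solve a lifting problem against a trivial fibration on the free generators, and then apply (2).
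\end{proof}

\begin{definition}\label{defT}
Let $(A_i)_{i\in I}$ be a finite family of Gray-categories. Let $P$ be the sesquicategory with object set $\prod\operatorname{ob}A_i$ which is universally equipped with the following data.
\begin{itemize}
\item For each $i$, and each choice of objects in the other places, a sesquifunctor $UA_i\to P$ which inserts an object in place $i$. We call these the \emph{axes}.
\item For each ordered pair $i\neq j$, all 1-cells $f:a\to a'$ in $A_i$ and $g:b\to b'$ in $A_j$, and each choice of objects in the other places, a 2-cell
\[
\Sigma_{f,g}:(f,b')(a,g)\Rightarrow(a',g)(f,b),
\]
which is an identity if $f$ or $g$ is an identity. Here only places $i$ and $j$ are displayed.
\end{itemize}
Let $q:P\to U(\prod A_i)$ be given by the evident inclusions on the axes and by $q\Sigma_{f,g}=1$. Define
\[
T(A_i)_{i\in I}=q^*\Big(\prod A_i\Big),
\]
and write $\pi$ for its projection to $\prod A_i$.
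\end{definition}

Thus $T()=1$ and $T(A)=A$. By Lemma \ref{lift3}(2), $T$ is functorial and the axes are Gray-functors. Note that $\Sigma_{g,f}$ points in the direction opposite to $\Sigma_{f,g}$, and that no relation is imposed between the two.

\begin{lemma}\label{pi}
The map $\pi:T(A_i)\to\prod A_i$ is a trivial fibration.
\end{lemma}
\begin{proof}
It is bijective on objects and fully faithful on 3-cells. Order $I$. A 1-cell $f=(f_i)$ of the product lifts to the composite $n(f)$ of the axis 1-cells $f_i$ taken in this order. A 2-cell $f\Rightarrow f'$ lifts to a composite $n(f)\Rightarrow n(f')$ of whiskered axis 2-cells.

Any 1-cell $w$ of $T(A_i)$ is a composite of axis 1-cells. Sorting these with whiskered cells $\Sigma$ gives 2-cells $w\Rightarrow n(\pi w)$ and $n(\pi w)\Rightarrow w$ over the identity. Hence $\pi$ is full on 2-cells.
\end{proof}

\begin{proposition}\label{multicat}
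For each function $\varphi:I\to J$ of finite sets there is a natural triequivalence
\[
\delta_\varphi:T(A_i)_{i\in I}\to T\big(T(A_i)_{i\in\varphi^{-1}(j)}\big)_{j\in J}.
\]
These maps are coassociative, and $\delta_\varphi$ is the identity if $\varphi$ is an identity or $J$ is a singleton. Consequently the Gray-functors $T(A_i)\to B$ are the multimaps of a symmetric multicategory with underlying category $\GrayCat$.
\end{proposition}
\begin{proof}
Send an axis for $i$ to the inner axis for $i$ followed by the outer axis for $\varphi(i)$. Now let $f$ lie in $A_i$ and $g$ in $A_{i'}$. If $\varphi(i)=\varphi(i')$, send $\Sigma_{f,g}$ to the image of the inner cell $\Sigma_{f,g}$ under the outer axis. Otherwise send it to the outer cell $\Sigma$ indexed by the images of $f$ and $g$ under their inner axes.

This respects the relations and commutes with the projections to $\prod_I A_i$. These projections are trivial fibrations by Lemma \ref{pi}. So Lemma \ref{lift3}(2) supplies $\delta_\varphi$, and it is a triequivalence.

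By the same lemma, the stated equations can be checked on generators. Naturality and the identity cases are immediate. For $I\to J\to J'$, both maps to the threefold iterate of $T$ send an axis to the composite of three axes. Both send $\Sigma_{f,g}$ to the cell $\Sigma$ at the innermost level at which the two indices lie in a common block. This is coassociativity.

The composite of multimaps is now $g\circ T(f_j)\circ\delta_\varphi$, and bijections $\varphi$ give the symmetric group actions.
\end{proof}

\begin{definition}
Let $\W$ have finite products. A functor $S:\W\to\GrayCat$ is \emph{lax symmetric monoidal} if it is equipped with natural Gray-functors
\[
\mu:T(SX_i)_{i\in I}\to S\Big(\prod X_i\Big)
\]
which are identities for singletons and which satisfy
\begin{equation}\label{assoc}
\mu\circ T(\mu)_{j\in J}\circ\delta_\varphi=\mu
\end{equation}
for every $\varphi:I\to J$, under the canonical identification of the products. Equivalently, $S$ is a symmetric multifunctor.
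\end{definition}

\section{Monoidal structure}

In dimension three the cells $\Sigma_{f,g}$ are no longer top-dimensional, so their images are not determined by a lifting property and must be chosen naturally. We arrange this by modifying a given functor in two steps.

\begin{definition}\label{admissible}
Let $\W$ be a locally small category with finite products. Let $F:\W\to\GrayCat$ be a functor with a chosen object $*\in F1$, and write $\bar x=Fx(*)$ for a point $x$. We call $F$ \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item The maps $F1\to1$ and $s:F(X\times Y)\to FX\times FY$ are triequivalences.
\item Every object of $FX$ is biequivalent to $\bar x$ for some point $x$ of $X$.
\item There is a set of quadruples $t=(K_t,d_0,d_1,\iota_t)$, where $d_0,d_1$ are points of $K_t\in\W$ and $\iota_t:\bar d_0\to\bar d_1$ is a 1-cell of $FK_t$, with the following property. For all points $x,y$ of any $X$, each 1-cell $\bar x\to\bar y$ is $Ff(\iota_t)$ for some $t$ and some $f:K_t\to X$ with $fd_0=x$ and $fd_1=y$.
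\end{enumerate}
\end{definition}

Condition (3) is only a size condition. If $\W$ is small, we may take all quadruples.

Fix an admissible $F$. An \emph{edge} of $X$ from $fd_0$ to $fd_1$ is a pair $(t,f)$ with $f:K_t\to X$; we suppress $t$ from the notation. Call a functor $G:\W\to\GrayCat$ \emph{reduced} if
\begin{itemize}
\item $G1=1$, and the maps $s$ for $G$ are triequivalences; and
\item the underlying category of $GX$ is, naturally in $X$, generated by the points and edges of $X$, subject only to the relation that constant edges are identities.
\end{itemize}
We write $[f]$ for the 1-cell given by an edge $f$.

\begin{lemma}\label{reduce}
There are natural triequivalences $F\leftarrow F'\to F''$ with $F''$ reduced.
\end{lemma}
\begin{proof}
An edge $f$ has a value $Ff(\iota_t)$ in $FX$, and so a path $w$ of edges has a value $\bar w$. Let $\Gamma X$ be the computad whose vertices and edges are the points and edges of $X$, with one generating 2-cell $w\Rightarrow w'$ for each parallel pair of paths and each 2-cell $\bar w\Rightarrow\bar w'$ of $FX$. Evaluation gives a natural map $q$ from the free sesquicategory on $\Gamma X$ to $UFX$. Put $F'X=q^*FX$.

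The natural map $F'X\to FX$ is full on 1-cells by (3), and it is full on 2-cells and fully faithful on 3-cells by construction. By (2) it is a triequivalence. Each $F'X$ is cofibrant by Lemma \ref{lift3}(3).

Every point $x$ is a split monomorphism, so $\Gamma x:\Gamma1\to\Gamma X$ is injective. The computad $\Gamma1$ has a single vertex, so the images for distinct points are disjoint. By Lemma \ref{lift3}(3), the top map in the following pushout is therefore a cofibration.
\[
\begin{array}{ccc}
\coprod_{x:1\to X}F'1&\longrightarrow&F'X\\[2pt]
\downarrow&&\downarrow\\[2pt]
\coprod_{x:1\to X}1&\longrightarrow&F''X
\end{array}
\]
The left map is a triequivalence by (1), and its source and target are cofibrant. In any model category, the pushout of a weak equivalence between cofibrant objects along a cofibration is a weak equivalence \cite[Proposition 13.1.2]{hir}. So $F'X\to F''X$ is a natural triequivalence, and $F''$ inherits condition (1).

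For $X=1$ the top map is an identity, whence $F''1=1$. Finally, the underlying category functor $\GrayCat\to\mathbf{Cat}$ preserves colimits, since it has a right adjoint which inserts unique 2-cells and 3-cells. The edges in the images of the maps $\Gamma x$ are exactly the constant ones, so $F''X$ has the required underlying category.
\end{proof}

A \emph{square} in $X$ is an ordered pair $(t,t')$ together with a map $h:K_t\times K_{t'}\to X$. For any reduced functor, a square determines parallel 1-cells
\[
\ell_h=[h(-,d_1)]\,[h(d_0,-)],\qquad r_h=[h(d_1,-)]\,[h(-,d_0)].
\]
Call $h$ \emph{degenerate} if $h=fp_1$ or $h=fp_2$ for some $f$. In that case $\ell_h=[f]=r_h$.

\begin{lemma}\label{squares}
There is a natural triequivalence $F''\to S$, with $S$ reduced, together with 2-cells $\sigma_h:\ell_h\Rightarrow r_h$ in $SX$ for all squares $h$ in $X$, such that $Sg(\sigma_h)=\sigma_{gh}$ for all $g:X\to Y$, and $\sigma_h$ is an identity when $h$ is degenerate.
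\end{lemma}
\begin{proof}
Fix $(t,t')$. The triequivalence $s:F''(K_t\times K_{t'})\to F''K_t\times F''K_{t'}$ sends $\ell_{\mathrm{id}}$ and $r_{\mathrm{id}}$ to the same 1-cell. We may therefore choose a 2-cell $\tau:\ell_{\mathrm{id}}\Rightarrow r_{\mathrm{id}}$ and invertible 3-cells
\[
\omega_i:F''p_i(\tau)\Rrightarrow1\qquad(i=1,2).
\]
Put $\tau_h=F''h(\tau)$. For a degenerate square $h=fp_i$, put $\sigma_h=1$ and
\[
\omega_h=F''f(\omega_i):\tau_h\Rrightarrow\sigma_h.
\]

This is well defined. For given $i$, the map $f$ is determined by $h$, because $p_i$ has a section. If $h$ factors through both projections, then composing with these sections shows that both maps $f$ are constant. Both formulas then give an identity 3-cell, since $F''1=1$. Clearly $F''g(\omega_h)=\omega_{gh}$ for degenerate $h$.

Form $SX$ from $F''X$ by freely adjoining, for each nondegenerate square $h$, a 2-cell $\sigma_h:\ell_h\Rightarrow r_h$ and an invertible 3-cell $\omega_h:\tau_h\Rrightarrow\sigma_h$. Extend $F''g$ to $Sg$ by
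\[
\sigma_h\mapsto\sigma_{gh},\qquad\omega_h\mapsto\omega_{gh}.
\]
These formulas then hold for all squares, degenerate or not, so $S$ is a functor.

Let $D$ be the free Gray-category on a 2-cell, and let $D'$ be the free Gray-category on an invertible 3-cell. The source inclusion $D\to D'$ is a triequivalence, and it is a cofibration by Lemma \ref{lift3}(3). It is also an isomorphism on underlying categories. The map $F''X\to SX$ is a pushout of a coproduct of copies of $D\to D'$. Hence it is a trivial cofibration and an isomorphism on underlying categories. Every square in $1$ is degenerate, so $S1=1$, and $S$ is reduced.
\end{proof}

\begin{thm}\label{main3}
Let $F:\W\to\GrayCat$ be admissible. There are natural triequivalences $F\leftarrow F'\to S$ such that $S$ is lax symmetric monoidal, $S1=1$, and every constraint $\mu$ is a triequivalence which is bijective on objects.
\end{thm}
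\begin{proof}
Take $S$ from Lemma \ref{squares}. We first construct, for 1-cells $u:x\to x'$ of $SX$ and $v:y\to y'$ of $SY$, a 2-cell
\[
\sigma_{u,v}:(u,y')(x,v)\Rightarrow(x',v)(u,y)
\]
of $S(X\times Y)$. Here $(u,y)$ means $S(1\times y)(u)$, and $(x,v)$ means $S(x\times1)(v)$.

Write $u=[f_m]\cdots[f_1]$ and $v=[g_n]\cdots[g_1]$. Move $f_1$ past $g_n,\dots,g_1$ in turn, then do the same with $f_2$, and so on. For each move use the appropriately whiskered cell $\sigma_{f_a\times g_b}$, and let $\sigma_{u,v}$ be the vertical composite of these $mn$ cells.

If $f_a$ or $g_b$ is constant, then $f_a\times g_b$ is degenerate. So inserting a constant edge in either word only inserts identity 2-cells and identity whiskers, and $\sigma_{u,v}$ does not depend on the words chosen. It is an identity if $u$ or $v$ is. By this independence and Lemma \ref{squares},
\begin{equation}\label{sigmanat}
S(g\times g')(\sigma_{u,v})=\sigma_{Sg(u),Sg'(v)},\qquad Sp_1(\sigma_{u,v})=1_u,\qquad Sp_2(\sigma_{u,v})=1_v
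\end{equation}
for all maps $g:X\to X'$ and $g':Y\to Y'$.

Now let $(X_i)_{i\in I}$ be a finite family. Given points in the remaining places, write
\[
\lambda_i:X_i\to\prod_{l\in I}X_l,\qquad\lambda_{ij}:X_i\times X_j\to\prod_{l\in I}X_l
\]
for the maps which insert those points. Define $\mu$ on the sesquicategory $UT(SX_i)$ by sending the axes to the maps $S\lambda_i$, and by
\[
\mu(\Sigma_{u,v})=S\lambda_{ij}(\sigma_{u,v}).
\]
This respects the relations of Definition \ref{defT}. Since $S$ preserves constant maps, the last two equations of \eqref{sigmanat} give $s\mu=\pi$ on sesquicategories. As $s$ is a triequivalence, Lemma \ref{lift3}(2) extends $\mu$ uniquely to a Gray-functor with $s\mu=\pi$. It is bijective on objects, and it is a triequivalence by Lemma \ref{pi}. For a singleton it is the identity.

It remains to prove naturality and \eqref{assoc}. Both equations hold after composing with $s$, since $s\mu=\pi$ and $\delta_\varphi$ commutes with the projections. By Lemma \ref{lift3}(2) it suffices to check them on the axes and on the cells $\Sigma_{u,v}$. Naturality follows from the naturality of $\lambda_i$ and $\lambda_{ij}$ and the first equation of \eqref{sigmanat}.

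For \eqref{assoc}, write $\lambda'$ for the insertions into the products over the fibres of $\varphi$, and $\lambda''$ for the insertions of those products into the total product. On an axis the left side is $S(\lambda''_{\varphi i}\lambda'_i)=S\lambda_i$. Let $u$ lie in $SX_i$ and $v$ in $SX_j$. If $\varphi i=\varphi j$, the left side sends $\Sigma_{u,v}$ to
\[
S(\lambda''_{\varphi i}\lambda'_{ij})(\sigma_{u,v}).
\]
If $\varphi i\ne\varphi j$, then by \eqref{sigmanat} it sends $\Sigma_{u,v}$ to
\[
S\lambda''_{\varphi i,\varphi j}\big(\sigma_{S\lambda'_i(u),\,S\lambda'_j(v)}\big)=S\big(\lambda''_{\varphi i,\varphi j}(\lambda'_i\times\lambda'_j)\big)(\sigma_{u,v}).
\]
In both cases this is $S\lambda_{ij}(\sigma_{u,v})$, as required.
\end{proof}

Let $Q$ be the cofibrant replacement comonad on $\GrayCat$ of \cite[Theorem 9.5]{la2}. The sesquicategory $UQX$ is free on the underlying computad of $X$, and the counit $QX\to X$ is a trivial fibration. The co-Kleisli category $\GrayCat_Q$ is the category of Gray-categories and weak functors in the sense of Garner \cite{gar}. The functor $Q:\GrayCat_Q\to\GrayCat$ is left adjoint to the inclusion, just as $\st$ is one dimension lower.

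\begin{corollary}\label{weakmaps}
The strictification functor $Q:\GrayCat_Q\to\GrayCat$ is connected by natural triequivalences to a functor which is lax symmetric monoidal with respect to the cartesian product of $\GrayCat_Q$.
\end{corollary}
\begin{proof}
Products in the co-Kleisli category are those of $\GrayCat$, with strict projections. Condition (1) of Definition \ref{admissible} holds because the counit is a triequivalence, natural in strict maps. Condition (2) holds already for strict points.

For (3), note that $Q1$ is countable and that a 1-cell of $QX$ is a finite string. So any two points $Q1\to X$, and any 1-cell of $QX$ between them, come from a countable sub-Gray-category of $X$. There is only a set of countable Gray-categories up to isomorphism. Now apply Theorem \ref{main3}.
\end{proof}

\section{Coherence for 4-categories}

In this final section we apply Theorem \ref{main3} to the homs of an enriched category. We first say what we mean by semistrict and weak 4-categories.

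\begin{definition}
A \emph{semistrict 4-category} $\C$ is a category enriched in the multicategory of Proposition \ref{multicat}. Thus it has a set of objects, Gray-categories $\C(a,b)$, and composition Gray-functors
\[
m:T\big(\C(a_0,a_1),\dots,\C(a_{n-1},a_n)\big)\to\C(a_0,a_n)\qquad(n\geq0).
\]
These are identities for $n=1$, and they satisfy $m\circ T(m,\dots,m)\circ\delta_\varphi=m$ for order-preserving $\varphi$.
\end{definition}

\begin{remark}
Composition of 1-cells in $\C$ is strictly associative and unital. Whiskering by a 1-cell is a Gray-functor, and whiskerings compose strictly. The cells $\Sigma$ give interchange 3-cells for horizontally composable 2-cells. The remaining structure consists of invertible 4-cells, the images of the 3-cells of $T$ lying over identities. These make the interchange 3-cells into equivalences which are natural and compatible with composition.
\end{remark}

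Let $\G$ be the $\infty$-category obtained from $\GrayCat$ by inverting the triequivalences. For a set $O$, the category $\Delta_O^{op}$ has as objects the nonempty lists $(a_0,\dots,a_n)$ in $O$, with a map $(a_0,\dots,a_n)\to(a_{\psi0},\dots,a_{\psi k})$ for each order-preserving $\psi:[k]\to[n]$.

\begin{definition}
A \emph{weak 4-category} with object set $O$ is a functor of $\infty$-categories $\X:\Delta_O^{op}\to\G$ for which the Segal maps
\[
\X(a_0,\dots,a_n)\to\prod_{i=1}^n\X(a_{i-1},a_i)\qquad(n\ge0)
\]
are equivalences. In other words, it is an $\infty$-category enriched in $(\G,\times)$ in the sense of \cite{gh}.
\end{definition}

We use two results from the literature.
\begin{itemize}
\item \emph{Presentation} \cite[Theorem 1.1]{dug}. Every combinatorial model category is the target of a left Quillen equivalence from a left Bousfield localisation of the projective model structure on simplicial presheaves over some small category.
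\item \emph{Rectification} \cite[Theorem 1.1 and Section 5]{hau}. Let $V$ be a left proper, tractable, closed symmetric monoidal model category which has a cofibrant unit and satisfies the monoid axiom. Then $V$-categories with object set $O$ form a model category, with weak equivalences and fibrations defined on homs, which presents the $\infty$-categories with object set $O$ enriched in the localisation of $V$. Letting $O$ vary and inverting the Dwyer--Kan equivalences gives the homotopy theory of all such enriched $\infty$-categories.
\end{itemize}

\begin{remark}
Rectification applies to $\mathbf{Cat}$, and to $(\TwoCat,\otimes)$ with the model structure of \cite{la1}, where $\otimes$ becomes the cartesian product after localisation. So $\G$ is the $\infty$-category of weak 3-categories defined by iterated enrichment in \cite[Section 6.1]{gh}, and our weak 4-categories are, up to equivalence, exactly those of \cite{gh}. By \cite{hau} they are also equivalent to Tamsamani's.
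\end{remark}

To regard a semistrict 4-category as a weak one, we need its nerve. If $\varphi:I'\to I$ is an inclusion, then $\delta_\varphi$ is invertible, because factors equal to $1$ contribute no generators in Definition \ref{defT}. Applying $A_i\to1$ for $i\notin I'$, and then $\delta_\varphi^{-1}$, gives a projection $T(A_i)_{i\in I}\to T(A_i)_{i\in I'}$. Put
\[
N\C(a_0,\dots,a_n)=T\big(\C(a_0,a_1),\dots,\C(a_{n-1},a_n)\big).
\]
A map $\psi:[k]\to[n]$ acts by projecting onto the factors with $\psi0<i\le\psi k$, grouping them into $k$ blocks by $\delta$, and applying $m$ to each block. This is functorial by Proposition \ref{multicat} and the axioms for $m$. The Segal maps are the trivial fibrations $\pi$, and products of Gray-categories are homotopy products because all objects are fibrant. Hence $N\C$ is a weak 4-category.

\begin{thm}\label{coherence}
For every weak 4-category $\X$ there is a semistrict 4-category $\C$ with the same objects and an equivalence $N\C\simeq\X$.
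\end{thm}
\begin{proof}
Apply the presentation theorem to $\GrayCat$. This gives a category $M$ of simplicial presheaves and a left Quillen functor $M\to\GrayCat$ for the projective structure. Let $F$ be its composite with a functorial projective cofibrant replacement. Write $\mathcal P$ for the localisation of $M$ at the objectwise weak equivalences. Then $F$ induces a functor $\mathbf L:\mathcal P\to\G$ with a fully faithful right adjoint $\mathbf R$. Since $\mathbf R$ preserves products, $\mathbf R\X$ is an $\infty$-category enriched in $(\mathcal P,\times)$.

Now give $M$ the injective model structure. It is combinatorial and cartesian, and all its objects are cofibrant, so it satisfies the hypotheses for rectification. There is thus an $M$-category $\D$ with object set $O$ and fibrant homs whose nerve
\[
N\D(a_0,\dots,a_n)=\prod_i\D(a_{i-1},a_i)
\]
is equivalent to $\mathbf R\X$. Let $\W$ be a small full subcategory of $M$ consisting of finite products of the homs of $\D$, including the empty product. Its objects are fibrant and lie in the essential image of $\mathbf R$.

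We claim that the restriction of $F$ to $\W$ is admissible. The essential image of $\mathbf R$ is closed under products, and $\mathbf L$ restricts to an equivalence from it to $\G$. This gives condition (1). Condition (3) holds because $\W$ is small.

For (2), let $a$ be an object of $FX$. In the homotopy category, the constant map $F1\to FX$ at $a$ is the image under $\mathbf L$ of a morphism $1\to X$. Since $1$ is cofibrant and $X$ is fibrant, this morphism is represented by a point $x$. The functor taking a Gray-category to its set of biequivalence classes of objects inverts triequivalences, so it factors through the homotopy category. Therefore $\bar x$ is biequivalent to $a$.

Theorem \ref{main3} now gives a lax symmetric monoidal functor $S:\W\to\GrayCat$ equivalent to $F$. Define $\C(a,b)=S\D(a,b)$, with composition
\[
T\big(S\D(a_{i-1},a_i)\big)_i\xrightarrow{\ \mu\ }S\Big(\prod_i\D(a_{i-1},a_i)\Big)\longrightarrow S\D(a_0,a_n).
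\]
By \eqref{assoc} and the naturality of $\mu$, this is a semistrict 4-category. The same two properties show that $\mu$ commutes with projecting, grouping and composing. So $\mu$ is a natural triequivalence $N\C\to S\circ N\D$ of functors on $\Delta_O^{op}$. As functors into $\G$, we conclude that
\[
N\C\simeq S\circ N\D\simeq F\circ N\D\simeq\mathbf L\mathbf R\X\simeq\X.\qedhere
\]
\end{proof}

\end{document}
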